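\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Displaced-vertex sensitivity to a hadrophilic dark scalar in $\eta$ decays at HIAF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proposed searches for a hadrophilic scalar in $\eta\to\pi^0S\to\pi^0\pi^+\pi^-$ look for a mass peak above the Standard Model decay. In one month at the Huizhou $\eta$ factory they reach a branching ratio of order $10^{-6}$. Far detectors probe much smaller couplings. Between the two lies an interval in which $S$ flies for about a millimeter. We show that two thin pixel layers near the target give access to it. Within a stated detector model, we derive analytic bounds on the signal efficiency and on the main sources of fake vertices. For scalar masses of 300--380 MeV and unchanged $\eta$ yields, the $3\sigma$ reach in branching ratio is $(4\text{--}6)\times10^{-9}$ in one month and $(1\text{--}2)\times10^{-9}$ in one year, about two orders of magnitude below the prompt search. The one-year run covers $2\times10^{-7}\lesssim g_u\lesssim10^{-6}$. Combined with the prompt search, it is expected to exclude all $g_u>1.5\times10^{-7}$ at 90\% confidence level. These projections have not been checked by simulation.
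\end{abstract}

\maketitle

\section{Introduction}

Light dark matter may interact with visible matter through a scalar mediator. If the scalar couples mainly to the up quark, it escapes most flavor constraints \cite{Batell17,Batell18}. The narrow $\eta$ meson is then an efficient source of it \cite{Gan}.

Above the two-pion threshold, two methods constrain the coupling $g_u$. The first is a search for a peak in $\eta\to\pi^+\pi^-\pi^0$. It was applied to KLOE data in Ref.~\cite{Batell18}. REDTOP projected a reach of a few times $10^{-6}$ \cite{REDTOP22}, and its 2026 update also treats this scalar as prompt \cite{REDTOP26}. Liu \emph{et al.} \cite{Liu} simulated the search at the High Intensity heavy-ion Accelerator Facility (HIAF). For one month of running they found a branching-ratio limit at the level of $10^{-6}$ and a reach in $g_u$ of order $10^{-6}$.

The second method is a search for decays far from the production point. It gives the CHARM bound and the SHiP projection \cite{Batell18}, the FASER2 projection \cite{FORESEE}, and the recent FASER limits \cite{FASER24,FASER26}.

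We address the couplings between these two regions. Displaced vertices are a known way to fill the corresponding interval for dark photons \cite{BEST,Ilten,HPS}, and REDTOP has studied them for leptonic scalar decays \cite{REDTOP22,REDTOP26}. The difficulty in the pion channel is that 23\% of all $\eta$ mesons decay to the signal final state. The reach is therefore set by rare tracking errors. Our contribution is a selection for which these errors can be bounded analytically, and the resulting sensitivity. We take the $\eta$ yield, the spectrometer efficiency and the prompt background from Ref.~\cite{Liu}.

Section~\ref{sec:model} gives the model and the limits of the two existing methods. Section~\ref{sec:det} describes the added detector, and Sec.~\ref{sec:frame} sets up the calculation. The results are derived in Sec.~\ref{sec:res} and summarized in Sec.~\ref{sec:sum}.

\section{Hadrophilic scalar model}
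\label{sec:model}

\subsection{Production and decay}

The interaction is $-g_uS\bar uu$. We denote the scalar mass by $m$ and assume no invisible decays. The rates are \cite{Batell18}
\begin{align}
{\rm Br}(\eta\to\pi^0S)&=\frac{c_\eta^2g_u^2B_0^2}{16\pi m_\eta\Gamma_\eta}\,\lambda^{1/2},\\
\Gamma_S&=\frac{g_u^2B_0^2|F|^2}{16\pi m}\left(\beta_c+\tfrac12\beta_0\right).
\end{align}
Here $B_0=2.6$ GeV, $c_\eta=0.822$ and $\Gamma_\eta=1.31$ keV. The factor $\lambda^{1/2}$ is twice the scalar momentum in the $\eta$ frame divided by $m_\eta$. The velocities of charged and neutral pions in the $S$ frame are $\beta_c$ and $\beta_0$.

The normalized pion scalar form factor $F$ shortens the lifetime. One-loop chiral perturbation theory \cite{GL} with $\bar l_4=4.4$ \cite{CGL} gives $|F|=1.33$--$1.47$ for $m=300$--$380$ MeV. We use $|F|=1.5$.

Let $\mathcal B={\rm Br}(\eta\to\pi^0S)\,{\rm Br}(S\to\pi^+\pi^-)$. The coupling cancels in
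\begin{equation}
\Lambda\equiv\mathcal B\,c\tau=\frac{\hbar c}{\Gamma_\eta}\,
\frac{c_\eta^2\,m\,\lambda^{1/2}\beta_c}{m_\eta|F|^2(\beta_c+\beta_0/2)^2}.
\label{eq:Lambda}
\end{equation}
Table~\ref{tab:model} shows that $\mathcal B\sim10^{-8}$ implies $c\tau\sim1$ mm.

\begin{table}[t]
\caption{Model predictions. The first two rows are for $g_u=10^{-6}$ and scale as $g_u^2$ and $g_u^{-2}$.}
\label{tab:model}
\begin{ruledtabular}
\begin{tabular}{lccc}
$m$ (MeV)&300&340&380\\ \hline
$\mathcal B$ ($10^{-8}$)&4.60&3.82&2.54\\
$c\tau$ (mm)&0.335&0.253&0.240\\
$\Lambda$ ($10^{-9}$ mm)&15.4&9.67&6.12
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Limits of the existing methods}
\label{sec:gap}

Take $m=340$ MeV. The decay $\eta\to\pi^+\pi^-\pi^0$ spreads over 134 MeV in pair mass. For a mass resolution $\sigma_m$, the best counting window is $\pm1.4\sigma_m$, which holds 84\% of the signal. Consider an idealized prompt search with the $10^{14}$ $\eta$ mesons of REDTOP, unit efficiency and $\sigma_m=1$ MeV. Its background is about $10^{14}\times0.23\times2.8/134=4.8\times10^{11}$ events. Its $3\sigma$ reach is thus
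\begin{equation}
\mathcal B\simeq2.5\times10^{-8},\qquad g_u\simeq8\times10^{-7}.
\label{eq:ideal}
\end{equation}

For a far detector at distance $D$, the number of scalars from $\eta$ decay that arrive with energy at most $E$ is below
\begin{equation}
N_\eta\,{\rm Br}(\eta\to\pi^0S)\,e^{-Dm/(Ec\tau)}.
\end{equation}
For the LHC we take $N_\eta=10^{18}$, $D=480$ m and the full beam energy $E=7$ TeV. Fewer than two scalars arrive if $g_u\ge5\times10^{-7}$. For an SPS dump with $N_\eta=10^{21}$, $D=30$ m and $E=400$ GeV, the corresponding value is $5.5\times10^{-7}$. Realistic spectra lower these edges. For example, $E=3$ TeV gives $3.2\times10^{-7}$ at the LHC.

\section{A vertex detector for the spectrometer}
\label{sec:det}

We keep the 1.8 GeV proton beam and the spectrometer of Ref.~\cite{Liu}. Following the later design \cite{HHaS}, we take a field $B_z=1.5$ T, a momentum resolution $\delta_p=3\%$ and a time resolution of 30 ps. We make two changes.

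First, the target is one beryllium foil, 50 $\mu$m thick, centered on the plane $z=0$.

Second, two pixel layers surround the foil in vacuum and cover polar angles above $10^\circ$. The sensors are 50 $\mu$m thick and have 5 $\mu$m resolution, like those developed for ALICE \cite{ITS3}. The inner sensors are tangent to a sphere of radius 15 mm, and prompt tracks cross them within $30^\circ$ of the normal. The outer layer has the same shape and twice the size. A prompt track therefore travels at most $L=17.3$ mm to the inner layer and crosses at most 58 $\mu$m of silicon there.

These requirements are demanding. The foil has an interaction probability of $1.2\times10^{-4}$, so a 100 MHz collision rate needs $8\times10^{11}$ protons per second. The beam must pass through a hole of radius 2.6 mm. One track per steradian per collision gives about 45 MHz/cm$^2$ on the inner layer. We assume that such a detector can be operated.

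\section{Calculation framework}
\label{sec:frame}

The one-month plan of Ref.~\cite{Liu} has $N_\eta=5.9\times10^{11}$ at 100 MHz and an efficiency $\epsilon\ge0.4$. We use $\epsilon=0.4$ and carry the lithium yields over to beryllium. That work finds $3\sqrt{N_{\rm bg}}/(N_\eta\epsilon)<10^{-6}$ for bins of width $6\sigma_m$. Hence $N_{\rm bg}<6.2\times10^9$ per bin, and we adopt this upper value. For its one-year plan at 500 MHz we multiply the yields by 60.

We require a tag proton with momentum above 0.7 GeV and polar angle between $10^\circ$ and $30^\circ$. Its intersection with $z=0$ defines the origin. Events with two incompatible tags are dropped.

Let $\bm p_\pm$ be the pion momenta at the fitted vertex, and replace each track by its tangent there. Let $\bm w$ be the unit normal to both momenta. Define
\begin{equation}
\bm u=\frac{\bm p_++\bm p_-}{m},\qquad \bm b=\bm w-\frac{w_z}{u_z}\bm u ,
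\end{equation}
so that $b_z=0$. A point on either pion track has a unique expansion
\begin{equation}
\bm r=X_\pm\bm u+Y_\pm\bm b+\xi\,\bm p_\pm ,
\label{eq:XY}
\end{equation}
and $X_\pm$, $Y_\pm$ are constant along the track. A scalar with proper decay time $t$ decays at $ct\,\bm u$, so it has $X_+=X_-=ct$ and $Y_\pm=0$. Each pion thus measures the decay time separately.

Let $\theta_S$ be the polar angle of $\bm u$ and $\theta^*$ the pion helicity angle. The preselection consists of the tag, the cut $M(\pi^+\pi^-\gamma\gamma)>528$ MeV, and
\begin{equation}
u_z\ge0.98,\quad u\le2.5,\quad\theta_S\le35^\circ,\quad|\cos\theta^*|\le\tfrac12 .
\label{eq:pre}
\end{equation}

Let $\sigma_d$ be the core resolution of a pion's offset from the origin, which depends on its momentum. Let $\sigma$ be an upper bound on the core resolution of $X_\pm$ throughout the region (\ref{eq:pre}). The final selection requires a pair mass within $\pm1.4\sigma_m$ of $m$, a vertex less than 14 mm from the origin, and
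\begin{equation}
X_\pm>n\sigma+\Delta,\quad|Y_\pm|<2\sigma_d,\quad|X_+-X_-|<5\sigma .
\label{eq:cuts}
\end{equation}
We use $n=5$ or $8$. The term $\Delta=26\ \mu$m is half the foil thickness divided by the smallest $u_z$.

The detector model makes three assumptions.
\begin{enumerate}
\item The errors of the three tracks are independent. Each has a Gaussian core and rare large deviations.
\item Errors propagate linearly at fixed kinematics. Migration within the smooth prompt spectrum is neglected.
\item Signal and prompt background pass the preselection with the same probability $f=0.1$.
\end{enumerate}
The bounds below hold within this model. Terms that are only estimated are identified as such.

\section{Results and discussions}
\label{sec:res}

\subsection{Efficiencies}

We first explain the value of $f$. The nucleon--nucleon frame has $\gamma=1.40$ and $\beta\gamma=0.98$. By isospin symmetry, quasifree $\eta$ production is forward--backward symmetric in this frame. Every pair moving forward in it with Lorentz factor below 1.32 passes the first three cuts of Eq.~(\ref{eq:pre}). An $\eta$ with half its maximum kinetic energy gives a mean Lorentz factor of 1.17--1.29. Roughly half of the pairs therefore pass.

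The helicity cut keeps one half. The $\eta$-mass cut keeps 84\%, given the 20 MeV resolution of Ref.~\cite{Liu}. Allowing one half for tagging and reconstruction gives $f\simeq0.1$.

The pair-mass window, the two $Y$ cuts and the cut on $X_+-X_-$ keep $0.838\times0.954^2\times0.988=0.75$ of the signal.

Let $G_\pm$ be the core errors of $X_\pm$. Both pions pass the first cut of Eq.~(\ref{eq:cuts}) when $ct>n\sigma+\Delta-\min(G_+,G_-)$. The standard deviation of $G_+-G_-$ is at most $2\sigma$, so
\begin{equation}
\langle-\min(G_+,G_-)\rangle=\tfrac12\langle|G_+-G_-|\rangle\le0.8\,\sigma .
\end{equation}
Also $\Delta\lesssim0.2\sigma$. We apply Jensen's inequality to the exponential decay law and subtract all decays with $ct>14\ {\rm mm}/2.5$. This gives
\begin{align}
N_S&\ge0.75\,f\epsilon N_\eta\,\mathcal B\,P_n,\label{eq:NS}\\
P_n&=e^{-(n+1)\sigma/c\tau}-e^{-5.6\,{\rm mm}/c\tau}.
\end{align}

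\subsection{Decay-length resolutions}

Let $k$ be the pion momentum in the pair frame. For a pion of momentum $p$ at angle $\alpha$ to $\bm u$, define
\begin{equation}
\kappa=uk\sin\theta^*,\qquad h=u\sin\alpha=\kappa/p .
\end{equation}
Shift its track by a perpendicular offset $\bm d$, with component $d_1$ in the decay plane and $d_2$ along $\bm w$. Equation~(\ref{eq:XY}) gives
\begin{equation}
\delta X=\frac{d_1}{h}+\frac{w_z}{u_z}d_2,\qquad\delta Y=d_2 .
\label{eq:map}
\end{equation}

The pion energies are $\frac m2\sqrt{1+u^2}\pm uk\cos\theta^*$. Within Eq.~(\ref{eq:pre}), the smallest $\kappa$, $h$, $p$ and pion velocity $\beta$ all occur at $u=0.98$, $|\cos\theta^*|=\frac12$. They are listed in Table~\ref{tab:res}. The same corner gives the largest angle, $\alpha<50^\circ$. Both pions therefore have $p_z>0$. Moreover $h|w_z|/u_z\le\sin\alpha\tan\theta_S<0.56$, so
\begin{equation}
|\delta X|\le\zeta|\bm d|/h,\qquad\zeta=1.15 .
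\label{eq:zeta}
\end{equation}

The two pixel hits and the measured curvature fix each track near the target. There are three core errors.
\begin{itemize}
\item Scattering in the inner layer gives an offset $Lq_0/(\beta p)$. The Highland formula \cite{PDG} gives $q_0\le0.26$ MeV, so $Lq_0\le4.50$ MeV\,mm.
\item A wrong curvature, extrapolated from hits at $L$ and $2L$, gives $L^2eB_z\delta_p/p=4.05\ {\rm MeV\,mm}/p$.
\item The hit errors give $\sqrt5\times5\ \mu{\rm m}=11.2\ \mu$m.
\end{itemize}
For the tag these add to 16.6 $\mu$m, or 19.1 $\mu$m after projection on the foil. The unknown interaction depth adds at most $(50/\sqrt{12})(\tan30^\circ+\tan35^\circ)=18.4\ \mu$m. Together with the pion hit error, these total 29 $\mu$m. Thus
\begin{equation}
\sigma_d^2=\frac{(4.50/\beta)^2+4.05^2}{p^2}\,{\rm MeV^2mm^2}+(29\ \mu{\rm m})^2 .
\end{equation}
We obtain $\sigma$ from $\zeta\sigma_d/h$ by writing $hp=\kappa$ and inserting the smallest $\beta$, $\kappa$ and $h$.

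\begin{table}[t]
\caption{Worst-case kinematics and resolutions. The tail scales $\rho_\pi$ and $\rho_p$ are defined in Sec.~\ref{sec:bkg}.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lccc}
$m$ (MeV)&300&340&380\\ \hline
$k$ (MeV)&55.0&97.1&128.9\\
$\kappa_{\min}$ (MeV)&46.6&82.4&109.4\\
$p_{\min}$ (MeV)&118&130&147\\
$\beta_{\min}$&0.647&0.680&0.726\\
$h_{\min}$&0.244&0.331&0.367\\
$\sigma_{d,\max}$ ($\mu$m)&74&67&58\\
$\sigma$ (mm)&0.24&0.15&0.12\\
$\rho_\pi$ ($\mu$m)&83&45&32\\
$\rho_p$ ($\mu$m)&25&18&16
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Backgrounds}
\label{sec:bkg}

Before the vertex cuts, the one-month sample contains
\begin{equation}
N_0=6.2\times10^9\times f\times\frac{2.8}{6}=2.9\times10^8
\end{equation}
prompt events. We bound the fraction $r$ that passes. Set $x=n\sigma$.

\emph{Two large errors are needed.} A wrong origin affects both pions, so their pass probabilities cannot simply be multiplied. Write the error of the origin as a multiple of $\bm u$ plus a vector in the foil plane. The first part shifts $X_\pm$ by at most $\Delta$, for which Eq.~(\ref{eq:cuts}) allows. The second part is $\delta_1\bm e+\delta_2\bm b$, where
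\begin{equation}
\bm e=\bm p_+/p_{+z}-\bm p_-/p_{-z}.
\end{equation}
Substituting $\bm p_\mp=m\bm u-\bm p_\pm$ into Eq.~(\ref{eq:XY}), we find that it shifts $X_\pm$ by
\begin{equation}
s_\pm=\pm\,m\,\delta_1/p_{\mp z}.
\label{eq:sign}
\end{equation}
The two shifts have opposite signs.

Let $H(x)$ be a nonincreasing bound on the probability that a pion's own error gives $X>x$ with $Y$ in any given window of width $4\sigma_d$. At fixed origin the pions are independent. Both pass with probability at most $H(x-s_+)H(x-s_-)$.

Suppose first that the tag has only a core error. By Eq.~(\ref{eq:sign}), one factor increases with $\delta_1$ and the other decreases. Chebyshev's association inequality bounds the mean of their product by the product of their means. This is at most $T_\pi^2$, where $T_\pi$ bounds $H$ both before and after averaging over the core error of the tag.

Suppose next that the tag is strongly scattered or comes from another collision. One of $s_\pm$ is nonpositive, and that pion passes with probability at most $T_\pi$. Let $T_p$ (scattered tag) and $T_w$ (wrong tag) bound the probability that such a tag occurs and the other pion passes. There are two choices of pion. Adding the cases gives
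\begin{equation}
r\le T_\pi^2+2T_\pi(T_p+T_w)\le T(T+2T_w),
\label{eq:r}
\end{equation}
where $T=T_\pi+T_p$.

\emph{Single-track tails.} Suppose a process produces offsets whose two-dimensional density is bounded by a decreasing function $\Phi(|\bm d|)$. By Eq.~(\ref{eq:map}) the area element is $h\,dX\,dY$. Equation~(\ref{eq:zeta}) then bounds its contribution to $H(x)$ by
\begin{equation}
4\sigma_d\,h\int_x^\infty\Phi(hX/\zeta)\,dX .
\label{eq:strip}
\end{equation}

For Coulomb scattering, $\Phi=d_c^2/(\pi d^4)$ with $d_c=Lq_c/(\beta p)$. A layer of atomic number $Z$, mass number $A$ and thickness $\mu$ in g/cm$^2$ has $q_c^2=0.157\,\mu Z(Z+1)/A$ MeV$^2$ \cite{Bethe}. Here $q_c=0.126$ MeV. Since $\sigma_d\le h\sigma/\zeta$, Eq.~(\ref{eq:strip}) is at most
\begin{equation}
\frac{4\zeta}{3\pi}\frac{\sigma\rho_\pi^2}{x^3},\qquad
\rho_\pi=\frac{\zeta Lq_c}{\beta_{\min}\kappa_{\min}} .
\label{eq:Ruth}
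\end{equation}

For the tag, projection on the foil raises the density by at most $1/\cos^330^\circ$. The $Y$ window becomes a strip of width at most $W=4\sigma_d/\cos35^\circ$. The two geometric factors multiply to less than 2. To leading order in the strip width, the tag therefore contributes Eq.~(\ref{eq:Ruth}) with $\rho_\pi^2$ replaced by $2\rho_p^2$, where $\rho_p=\zeta Lq_c/(h_{\min}\times419\ {\rm MeV})$.

By Table~\ref{tab:res}, the sum of both terms is below $0.07/n^3$. Convolution with the core multiplies it by $1+6/n^2+45/n^4+\cdots$, for which we use $1+10/n^2$ at $n\ge5$. The pure Gaussian term is below $3\times10^{-7}$.

For $\pi\to\mu\nu$, the decay probability per unit length is $m_\pi/(p\,c\tau_\pi)$. A decay at distance $\ell$ with transverse momentum $q_\perp$ gives $d=\ell q_\perp/p$. Isotropy gives $\langle1/q_\perp\rangle=\pi/(2q_\mu)$, with $q_\mu=29.8$ MeV. Decays between the two layers contribute equally. Hence
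\begin{equation}
\Phi=\frac{m_\pi}{2c\tau_\pi q_\mu d}=\frac{3.0\times10^{-4}}{d\cdot{\rm mm}},\qquad d<\frac{Lq_\mu}{p}.
\end{equation}
We assume no muon identification. Since $\sigma_d\le74\ \mu$m and $\zeta Lq_\mu/\kappa\le53\sigma$, Eq.~(\ref{eq:strip}) gives $1.0\times10^{-4}\ln(53/n)$.

Nuclear scattering is estimated. A summed cross section of 2 b for the pion and the tag gives a probability of $6\times10^{-4}$. Typical offsets are 2 mm or more, so the $Y$ window covers about 2.5\% of the azimuth. We double the product to allow for wrongly assigned hits. In total,
\begin{equation}
T=\frac{0.07}{n^3}\Big(1+\frac{10}{n^2}\Big)+10^{-4}\ln\frac{53}{n}+3\times10^{-5}.
\end{equation}
This is $1.05\times10^{-3}$ for $n=5$ and $3.8\times10^{-4}$ for $n=8$.

\emph{Pile-up.} Take a 120 ps coincidence window and a tag probability of one half per collision. The fraction of wrong tags is then $f_w\simeq\frac12\times{\rm rate}\times120$ ps. This is 0.6\% at 100 MHz and 3\% at 500 MHz.

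For a round Gaussian beam, the error of a wrong tag is Gaussian with some width $s$. It must lie in the strip of width $W$ and beyond a distance $hx/\zeta\ge n\sigma_d$. The normal tail probability $Q$ obeys $zQ(z)\le0.17$. For any beam size, again to leading order in $W$,
\begin{equation}
T_w\le f_w\frac{W}{\sqrt{2\pi}\,s}\,Q\Big(\frac{n\sigma_d}{s}\Big)\le\frac{0.33f_w}{n}.
\end{equation}

\emph{True displaced vertices.} The main source is $K_L\to\pi^+\pi^-\pi^0$, which we estimate at $m=340$ MeV. The cross section for $pp\to K^+p\Lambda$ is about 10 $\mu$b \cite{Valdau10}, and that for $pn\to K^0p\Lambda$ is about half as large \cite{Valdau11}. Comparison with 100 $\mu$b for $\eta$ production \cite{Liu} gives roughly $0.01N_\eta$ $K_L$ mesons. We take $0.03N_\eta$.

The $K_L$ branching ratio is 0.125. For $\sigma_m\le2$ MeV, about 11\% of these decays fall in the pair-mass window. The $\eta$-mass cut keeps 0.08 of them relative to the signal. With the factor $f\epsilon$, about $8\times10^5$ remain per month before any requirement on the vertex.

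In the kaon frame the pair has momentum $p^*=68$ MeV. Its component $p_\perp^*$ transverse to the kaon direction has density $1/(2\pi p^{*2})$ near zero. For a decay at distance $\ell$, the line of flight of the pair misses the origin by $\ell p^*_\perp/(um)$. An in-plane miss $a$ gives $|X_+-X_-|=am/(k\sin\theta^*)$. Equation~(\ref{eq:cuts}) thus confines the miss to an area $\mathcal A\le(10\sigma k/m)(4\sigma_d)=0.114$ mm$^2$. Taking the kaon boost equal to $u$, the pass probability is
\begin{equation}
\int_{ux}^\infty\frac{d\ell}{u\,c\tau_K}\frac{\mathcal A\,u^2m^2}{2\pi p^{*2}\ell^2}
=\frac{\mathcal A\,m^2}{2\pi p^{*2}x\,c\tau_K}\simeq\frac{2\times10^{-4}}{n},
\end{equation}
where $c\tau_K=15.3$ m. This gives $160/n$ events per month. The number is smaller at 300 MeV. It rises toward the endpoint at 363 MeV and vanishes above it. We use $160/n$ at all three masses.

The 14 mm cut excludes interactions in the sensors. Photon conversions have $|\cos\theta^*|\simeq1$, $K_S\to\pi^+\pi^-$ lies outside the mass range, and $\Lambda\to p\pi^-$ can be vetoed by its mass. We neglect what remains of these sources.

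The total background is $N_b=N_0r+160/n$, multiplied by 60 for one year:
\begin{equation}
N_b=\begin{cases}
115&\text{one month, }n=8,\\
2.0\times10^4&\text{one year, }n=8,\\
9.3\times10^4&\text{one year, }n=5.
\end{cases}
\label{eq:Nb}
\end{equation}
In the experiment, $N_b$ would be measured in the pair-mass sidebands.

\subsection{Branching-ratio upper limits}

We use the criterion of Ref.~\cite{Liu}, $N_S=3\sqrt{N_b}$. Equation~(\ref{eq:NS}) gives, for any lifetime,
\begin{equation}
\mathcal B_{\rm up}(c\tau)=\frac{3\sqrt{N_b}}{0.75\,f\epsilon N_\eta P_n}.
\label{eq:up}
\end{equation}
For example, take one month, $m=340$ MeV and $c\tau=2.5$ mm. Then $P_8=0.476$ and
\begin{equation}
\mathcal B_{\rm up}=\frac{32.2}{1.77\times10^{10}\times0.476}=3.8\times10^{-9}.
\end{equation}
The prompt limit for the same sample is of order $10^{-6}$. The result is also six times below the idealized prompt limit of Eq.~(\ref{eq:ideal}), which uses 170 times more $\eta$ mesons.

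\subsection{Sensitivity to the model parameter}

By Eq.~(\ref{eq:Lambda}), the model is tested when $\Lambda/c\tau\ge\mathcal B_{\rm up}(c\tau)$. The function $P_n/c\tau$ is log-concave in $1/c\tau$. The solutions therefore form an interval, and it suffices to find its endpoints. For one year we join the overlapping intervals for $n=5$ and $n=8$. Table~\ref{tab:reach} gives the results.

\begin{table}[t]
\caption{Reach at $3\sigma$. The prompt rows convert $\mathcal B=10^{-6}$ and $10^{-6}/\sqrt{60}$ with Table~\ref{tab:model}, so both methods use the same background. A smaller true background would improve both.}
\label{tab:reach}
\begin{ruledtabular}
\begin{tabular}{lccc}
$m$ (MeV)&300&340&380\\ \hline
\multicolumn{4}{c}{One month}\\
prompt $g_u$ ($10^{-7}$)&$>47$&$>51$&$>63$\\
displaced $g_u$ ($10^{-7}$)&3.5--5.6&3.2--6.3&3.9--6.0\\
$c\tau$ (mm)&1.07--2.7&0.64--2.5&0.67--1.6\\
lowest $\mathcal B$ ($10^{-9}$)&5.6&3.8&3.8\\ \hline
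\multicolumn{4}{c}{One year}\\
prompt $g_u$ ($10^{-7}$)&$>17$&$>18$&$>23$\\
displaced $g_u$ ($10^{-7}$)&1.9--9.5&1.8--10.4&1.9--10.9\\
$c\tau$ (mm)&0.37--9.4&0.23--8.3&0.20--6.5\\
lowest $\mathcal B$ ($10^{-9}$)&1.6&1.2&0.9
\end{tabular}
\end{ruledtabular}
\end{table}

The smallest detectable coupling falls by a factor of 13--16 in one month and 9--12 in one year. At 340 MeV the one-year interval contains the whole gap found in Sec.~\ref{sec:gap}.

We finally combine the two searches for one year. Put $y=c\tau/\sigma$. Narrowing the prompt window from $\pm3\sigma_m$ to $\pm1.4\sigma_m$ raises its significance by $0.838\sqrt{6/2.8}=1.23$. The prompt significance is then $z_p/y$, with
\begin{equation}
z_p=3\times1.23\times\frac{\sqrt{60}}{10^{-6}}\frac{\Lambda}{\sigma}=1.83,\ 1.84,\ 1.45
\end{equation}
at the three masses. The displaced events are a negligible part of the prompt sample, so the significances add in quadrature. For $y<2$ the second term of $P_5$ is negligible, and Eqs.~(\ref{eq:NS}) and (\ref{eq:Nb}) give
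\begin{equation}
\mathcal Z\ge\frac{z_p}{y}\Big[1+\big(122\,e^{-6/y}\big)^2\Big]^{1/2}.
\end{equation}
The minimum is $1.02z_p$, near $y=1.08$. It equals 1.9, 1.9 and 1.5 at the three masses.

These values exceed 1.28, the threshold for a one-sided 90\% confidence limit. At long lifetimes, the $n=8$ selection falls to this threshold at $g_u=1.5$, $1.4$ and $1.5\times10^{-7}$. A null result is therefore expected to exclude every coupling
\begin{equation}
g_u>1.5\times10^{-7}\qquad(90\%\ {\rm C.L.})
\end{equation}
up to the region already excluded by KLOE. The coverage is not continuous at $3\sigma$, where a narrow interval between about $1\times10^{-6}$ and $2\times10^{-6}$ remains.

\section{Summary}
\label{sec:sum}

For a hadrophilic scalar, the branching ratio in $\eta$ decay and the decay length have a fixed product. Below the reach of the prompt search, the flight of the scalar becomes measurable. With a thin foil and a tag proton, an error in the production point shifts the two pion measurements in opposite directions. A fake vertex then needs two large errors, and the prompt background falls by a factor of $10^5$ or more.

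For the $\eta$ yields of Ref.~\cite{Liu}, this improves the reach by about two orders of magnitude in branching ratio and one in $g_u$. In one year it tests couplings that lie between the reach of prompt searches and that of far detectors. The gain requires the added pixel layers. We claim no improvement for the unmodified spectrometer or for the $e^+e^-$ channel.

The main experimental uncertainties are the assumed efficiency $f$, correlated tracking errors and the rare backgrounds that we estimated or neglected. The one-month result has little margin. Its peak significance is 3.4--4.2, and doubling $N_b$ would bring it below $3\sigma$. The one-year result is more stable. With ten times more background at 340 MeV, the $3\sigma$ interval is still $(2.6\text{--}7.7)\times10^{-7}$, and the combined significance above it stays near 1.5 or higher.

On the theory side, we use the same leading-order production rate as the earlier projections. At fixed $c\tau$ all significances are proportional to $\Lambda$, so halving that rate would reopen a gap near $g_u=10^{-6}$ at 90\% confidence level. A full simulation of the vertex region is needed to confirm the detector model.

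\end{document}
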